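\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\B}{\mathcal B}
\allowdisplaybreaks

\title{Recovery of a rough time-dependent impedance for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold with boundary, of dimension $n\ge2$. We consider the determination of $\rho(t,x)$ in $\p_t(\rho\p_tu)-\dv_g(\rho\nabla u)=0$ from Cauchy data on the boundary of $(0,T)\times M$. This is the Lorentzian Calder\'on problem in a fixed conformal class. We prove uniqueness below Lipschitz regularity. If $M$ is simple and the boundary values of $\rho$ are known, it is enough that $\rho$, $\rho^{-1}$ and $\p_t\rho$ are bounded and $\nabla\rho\in L^2$. In the Euclidean case, with $\rho$ known near the boundary, we also treat coefficients that are smooth in time and H\"older continuous of order $\alpha>2/3$ in space. Neither result has a smallness assumption, and the exponents do not depend on $n$.
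\end{abstract}
\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n\ge2$. Fix $T>0$ and put $Q=(0,T)\times M$. The operators $\nabla$, $\dv$, $\Delta$, the dot product and the volume measure are those of $g$, and we write
\[
\Box=\p_t^2-\Delta,\qquad \langle du,dv\rangle=\nabla u\cdot\nabla v-u_tv_t .
\]
A positive function $\rho$ is called \emph{admissible} if $\rho,\rho^{-1},\p_t\rho\in L^\infty$. These conditions give the usual energy estimate for
\begin{equation}\label{wave}
L_\rho u:=\p_t(\rho\p_tu)-\dv(\rho\nabla u)=0\quad\text{in }Q .
\end{equation}
A solution $u\in H^1(Q)$ has a conormal derivative $N_\rho u\in H^{-1/2}(\p Q)$, defined by
\[
N_\rho u(v|_{\p Q})=\int_Q\rho\,\langle du,dv\rangle,\qquad v\in H^1(Q).
\]
We ask how little spatial regularity is needed for $\rho$ to be determined by
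\[
\mathcal C_\rho=\{(u|_{\p Q},N_\rho u):\ u\in H^1(Q),\ L_\rho u=0\}.
\]
For time-independent $\rho$ we use only the data on $\Sigma=(0,T)\times\p M$, namely
\[
\mathcal C^{\rm Lat}_\rho=\{(u|_\Sigma,N_\rho u|_\Sigma):\ u\in H^1(Q),\ L_\rho u=0,\ u=0\text{ near }t=0\}.
\]

\subsection{Physical and mathematical motivations}
Equation \eqref{wave} is the wave equation of the Lorentzian metric $\rho^{2/(n-1)}(dt^2-g)$. Our question is therefore the hyperbolic counterpart of the Calder\'on problem for rough scalar conductivities. If $\rho=e^{2\varphi}$ is smooth, the substitution $v=e^\varphi u$ turns \eqref{wave} into $(\Box+q_\varphi)v=0$, where
\begin{equation}\label{pot}
q_\varphi=-\Box\varphi+\langle d\varphi,d\varphi\rangle .
\end{equation}
This expression still defines a distribution when $\varphi\in H^1\cap L^\infty$, which corresponds to the class of metrics with distributional curvature of Geroch and Traschen \cite{GT}. For a general H\"older continuous $\varphi$ it has no meaning.

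In acoustics, $g$ describes the sound speed and $\rho$ is, up to a known factor, the reciprocal of the impedance. Thus \eqref{wave} models a medium with a smooth known speed and fine-scale variations of impedance, which may evolve in time.

\subsection{Previous literature}
Rakesh and Symes \cite{RS} recovered a time-independent potential from hyperbolic boundary data. Time-dependent potentials were treated by Stefanov \cite{St} and Isakov \cite{I}, with partial data by Kian \cite{Ki}, and on simple manifolds by Kian and Oksanen \cite{KO}. Hu and Kian \cite{HK} allowed certain unbounded potentials. These results apply to \eqref{wave} only if $q_\varphi$ is a function. One can instead view $d\log\rho$ as a first order coefficient, as in \cite{FK,FIKO}, but it must then be at least bounded. More general Lorentzian backgrounds are studied, for smooth coefficients, in \cite{AFO,ORS}.

For time-independent coefficients there is also the Boundary Control method \cite{Be}. It rests on Tataru's unique continuation theorem \cite{T}, which was extended to Lipschitz metrics in \cite{HL}.

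Much more is known about the elliptic problem in dimensions three and higher. The regularity required in \cite{SU} was lowered in a series of works including \cite{Br,PPU,HT,Ha}, and Caro and Rogers \cite{CR} covered all Lipschitz conductivities. Recent preprints give uniqueness for $W^{1,2}$ conductivities in Euclidean space \cite{CJLT}, and for $C^\alpha$ conductivities in three dimensions when $\alpha>(37-2\sqrt{134})/17\approx0.8146$ \cite{Hol}. See \cite{Bor} for fractional Sobolev classes and \cite{OA,Non} for counterexamples below $W^{1,2}$. Elliptic theorems apply to \eqref{wave}, through the Laplace transform, if $\rho$ is independent of time and $T=\infty$. This reduction is not available for time-dependent coefficients. As far as we know, the results below are the first for time-dependent $\rho$ in the classes $H^1$ and $C^\alpha$, $\alpha<1$.

\subsection{Main results}
Recall that $(M,g)$ is \emph{simple} if it is simply connected, has strictly convex boundary and has no conjugate points.

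\begin{thm}\label{t1}
Let $(M,g)$ be simple and let $T>0$. Let $\rho_1,\rho_2\in H^1(Q)$ be admissible, with the same trace on $\p Q$. If $\mathcal C_{\rho_1}=\mathcal C_{\rho_2}$, then $\rho_1=\rho_2$.
\end{thm}

The coefficients in this theorem may be discontinuous. When they do not depend on time, lateral data suffice and no assumption on the traces is needed.

\begin{thm}\label{t2}
Let $(M,g)$ be simple and let $T>\operatorname{Diam}(M)$. Let $\rho_1,\rho_2\in H^1(M)$ be bounded above and below by positive constants. If $\mathcal C^{\rm Lat}_{\rho_1}=\mathcal C^{\rm Lat}_{\rho_2}$, then $\rho_1=\rho_2$.
\end{thm}

Our last result concerns coefficients for which \eqref{pot} is undefined.

\begin{thm}\label{t3}
Let $M$ be the closure of a smooth bounded domain in $\R^n$, with the Euclidean metric. Let $T>0$ and $2/3<\alpha<1$. Let $\rho_1,\rho_2\in C^\infty([0,T];C^\alpha(M))$ be positive and equal near $\p Q$. If $\mathcal C_{\rho_1}=\mathcal C_{\rho_2}$, then $\rho_1=\rho_2$.
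\end{thm}

We do not know whether $H^1$ and the exponent $2/3$ are optimal for these hyperbolic problems.

\subsection{Remarks about the proofs}
We use solutions $e^{\tau(t+r(x))}h$ with $|\nabla r|=1$ and $\tau$ large. Real exponential solutions of wave equations appear in \cite{BJY,Ki,KO}, where they serve to reduce the set of measurements. Their advantage here is that the associated Carleman estimate needs no spatial regularity of $\rho$. It controls the derivatives of $h$ tangent to the null hypersurfaces $t+r=\mathrm{const}$.

For Theorem \ref{t1} we express the error of the geometric optics ansatz through these derivatives alone. The remainder then converges weakly to zero, and this is enough to recover the light ray transform of $q_\varphi$. The amplitudes and the passage to the geodesic ray transform are as in \cite{KO}, with the moment argument of \cite{DKLS,FIKO}. Distributional potentials were used in \cite{Br}, and mollification at a scale tied to the large parameter goes back to \cite{CDS,PPU}.

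For Theorem \ref{t3} we regard the conjugated operator as a perturbation of a heat operator along light rays. The data then bound $\psi=\frac12\log(\rho_1/\rho_2)$ at frequency $\sqrt\tau$ by multiple scattering terms, each of which contains a factor controlled by $\psi$. This shows that $\psi$ is smoother than was assumed. After finitely many repetitions, the \emph{difference} of the two potentials \eqref{pot} is a well-defined distribution, and we prove that it vanishes. All three proofs end with an equation for $\psi$, as in the classical elliptic argument \cite{SU,Br}.

\subsection{Outline}
Section 2 contains the Carleman estimate. Theorems \ref{t1} and \ref{t2} are proved in Section 3. In Section 4 we construct solutions for H\"older coefficients, and in Section 5 we prove Theorem \ref{t3}.

\section{The direct problem and a Carleman estimate}

Let $I$ be a bounded open interval, let $Y$ be either $\R^n$ or a compact Riemannian manifold with boundary, and let $\rho$ be admissible on $I\times Y$. We call a real function $u$ \emph{causal} if it belongs to $H^1(I\times Y)$, locally in $x$ when $Y=\R^n$, has zero trace on $I\times\p Y$, and vanishes for $t$ near the left end of $I$.

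For compactly supported $f\in L^2$, the Galerkin method gives a causal solution of $L_\rho u=f$; compare \cite[Chapter 3, Section 8]{LM}. Put $E=\frac\rho2(u_t^2+|\nabla u|^2)$ and $\kappa=\norm{\rho_t/\rho}_{L^\infty}$. Every causal solution satisfies
\begin{equation}\label{energy}
\int(\rho u_t\nabla u\cdot\nabla W-EW_t)\le\int W(fu_t+\kappa E)
\end{equation}
for Lipschitz weights $W\ge0$ with bounded support. This is the integrated form of
\[
\p_tE-\dv(\rho u_t\nabla u)=fu_t+\tfrac12\rho_t\langle du,du\rangle .
\]
To justify it, mollify $u$ in $t$ only. By Friedrichs' lemma, the commutators of $\rho$ with the mollifier, applied to $u_t$ and $\nabla u$, tend to zero in $L^2$ together with their time derivatives. As usual, \eqref{energy} implies that causal solutions are unique and propagate with speed at most one.

Let $r\in C^\infty(Y)$ satisfy $|\nabla r|=1$, with $r$ linear if $Y=\R^n$. Set
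\[
\omega=\nabla r,\qquad s=t+r,\qquad Zh=\nabla h-h_t\,\omega,\qquad X=\omega\cdot Z=\omega\cdot\nabla-\p_t .
\]
Then $Zs=0$, and the formal adjoint of $X$ is $-X-\Delta r$. The operator $L_{\rho,\tau}=e^{-\tau s}L_\rho e^{\tau s}$ has the bilinear form
\begin{equation}\label{form}
B_\tau(h,k)=\int\rho\,\big(Zh\cdot Zk+(h_t+\tau h)Xk+(k_t-\tau k)Xh\big)=B_{-\tau}(k,h).
\end{equation}
In Sections 2 and 3, $\norm\cdot$ is the $L^2$ norm.

\begin{lem}\label{carleman}
Let $\tau\ge1$. Let a function $f$ and a vector field $F$ vanish near both ends of $I$, and suppose $f,F,F_t\in L^2$. Then $L_{\rho,\tau}h=f+Z^*F$ has a unique causal solution, and
\begin{equation}\label{carl}
\norm{Zh}+\tau^{1/2}\norm h+\tau^{-1/2}\norm{h_t}\le C\big(\tau^{-1/2}\norm f+\norm F+\tau^{-1}\norm{F_t}\big)
\end{equation}
with $C$ independent of $\tau$.
\end{lem}

\begin{proof}
By density we may take $f$ and $F$ smooth and compactly supported. Then $u=e^{\tau s}h$ exists and has bounded support. Let $w(t)=e^{-(\kappa+2)t}$ and use \eqref{energy} with $W=we^{-2\tau s}$. Since $2E-2\rho u_t\,\omega\cdot\nabla u=\rho|Zu|^2$, we get
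\begin{align*}
\int w\rho\,\big(\tau|Zh|^2+(h_t+\tau h)^2\big)&\le\int w(f+Z^*F)(h_t+\tau h)\\
&=\int wf(h_t+\tau h)+\int\big((\tau+\kappa+2)F-F_t\big)\cdot Z(wh).
\end{align*}
As $h$ vanishes initially, $\norm{h_t+\tau h}^2\ge\norm{h_t}^2+\tau^2\norm h^2$. Division by $\tau$ and the Cauchy--Schwarz inequality give \eqref{carl}.
\end{proof}

The data enter the proofs through the next observation.

\begin{lem}\label{glue}
Suppose that $\overline Q$ lies in the interior of $I\times Y$, that $\rho_1,\rho_2$ are admissible and equal outside $Q$, and that $\mathcal C_{\rho_1}=\mathcal C_{\rho_2}$. Let $h_1,h_2\in H^1_{\rm loc}$ be such that $h_1-h_2$ is causal, $L_{\rho_1,\tau}h_1=L_{\rho_2,\tau}h_2$, and both sides vanish in $Q$. Then $h_1=h_2$ outside $Q$.
\end{lem}

\begin{proof}
Choose a solution $u$ of $L_{\rho_2}u=0$ in $Q$ with the same Cauchy data as $e^{\tau s}h_1$. Let $\tilde h=e^{-\tau s}u$ in $Q$ and $\tilde h=h_1$ elsewhere. The traces and conormal derivatives match, so $\tilde h\in H^1_{\rm loc}$ and $L_{\rho_2,\tau}\tilde h=L_{\rho_1,\tau}h_1$. By uniqueness, $\tilde h=h_2$.
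\end{proof}

\section{The problem for coefficients in $H^1$}

Let $M\Subset M_1\Subset M_2$ be simple manifolds, and take $Y=M_1$ and $I=(-1,T+1)$. For $y\in\p M_2$, let $(r,v)$, $v\in S_yM_2$, be polar normal coordinates centred at $y$. Write the volume measure as $\mathcal J\,dr\,dv$. Then $r$ is smooth on $M_1$ and $\Delta r=\p_r\log\mathcal J$. Hence, for smooth real $\phi$ and $\eta$,
\begin{equation}\label{amp}
\theta=\phi(t+r)\,\eta(v)\,\mathcal J^{-1/2}\qquad\text{solves}\qquad 2X\theta+(\Delta r)\theta=0 .
\end{equation}

\subsection{Geometric optics solutions}
Let $\rho=a^2$ be admissible on $\R\times M_1$, with $a>0$ and $a-1\in H^1$. Let $b$ be the mollification of $a$ in $t$ at scale $1/\tau$, with an even, nonnegative, compactly supported kernel. Put $\gamma=a^2/b^2$. As $\tau\to\infty$, the functions $b^{\pm1}$, $b_t$, $\gamma_t$ and $\tau(\gamma-1)$ are uniformly bounded, and
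\begin{equation}\label{moll}
\norm{a-b}_{H^1}\to0,\qquad \norm{b_t}_{H^1}\le C\tau,\qquad \tau\norm{\gamma-1}\to0 .
\end{equation}
For the last limit, note that $\tau\norm{a-b}\le C\norm{a_t}$. Also $\tau\norm{a-b}\to0$ when $a-1\in H^2$, because the kernel is even. The general case follows by density.

\begin{lem}\label{res}
Let $\theta$ be as in \eqref{amp}. For either sign and all $k\in H^1_0(I\times M_1)$,
\[
B_{\pm\tau}(\theta/b,k)=\int(fk+F\cdot Zk),
\]
where $\norm f+\tau^{-1}\norm{F_t}\le C$ and $F$ converges in $L^2$ as $\tau\to\infty$. Both $f$ and $F$ are local expressions in $a$, $b$ and $\theta$.
\end{lem}

\begin{proof}
We may take $k\in C_0^\infty$. Put $J=bZ\theta-\theta Zb$ and $J_0=\omega\cdot J$. By \eqref{form},
\[
B_{\pm\tau}(\theta/b,k)=\int\gamma\,\big(J\cdot Zk+(b\theta_t-\theta b_t)Xk+J_0k_t\big)\pm\tau\int\gamma\,(b\theta Xk-J_0k).
\]
In the last integral $\gamma$ can be replaced by $\gamma-1$, since \eqref{amp} gives
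\[
\int(b\theta Xk-J_0k)=\int\big(\theta X(bk)-bkX\theta\big)=0 .
\]
It remains to remove $k_t$. We have $\p_tJ_0=b_tX\theta+bX\theta_t-\theta_tXb-\theta Xb_t$, and by \eqref{amp} again,
\[
\int\theta(Xb_t)k=\int b_t\,(kX\theta-\theta Xk).
\]
Therefore
\[
\int\gamma J_0k_t=\int\big(\theta_tXb-bX\theta_t-\gamma_tJ_0-(\gamma-1)\p_tJ_0\big)k-\int\theta b_tXk .
\]
The formula of the lemma thus holds with
\begin{align*}
f&=\theta_tXb-bX\theta_t-\gamma_tJ_0-(\gamma-1)(\p_tJ_0\pm\tau J_0),\\
F&=\gamma J+\big(\gamma(b\theta_t-\theta b_t)-\theta b_t\pm\tau(\gamma-1)b\theta\big)\omega .
\end{align*}
By \eqref{moll}, $J$ and $b_t$ converge in $L^2$, and $\norm{J_t}+\norm{b_{tt}}\le C\tau$. Together with the properties of $\gamma$, this gives the assertions about $f$ and $F$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Write $\rho_j=a_j^2=e^{2\varphi_j}$ and $\psi=\varphi_1-\varphi_2$. Extend $\varphi_1$ to $\R\times M_1$ by reflections and a cutoff, extend $\psi\in H_0^1(Q)$ by zero, and put $\varphi_2=\varphi_1-\psi$. The extended coefficients satisfy the assumptions of Section 3.1 and agree outside $Q$. An index $j$ marks the objects associated with $\rho_j$.

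Choose $\chi\in C_0^\infty(I\times\operatorname{int}M_1)$ equal to one on an open set $U\supset\overline Q$. Let $f_j,F_j$ be given by Lemma \ref{res} with the plus sign, and let $R_j$ be the causal solution of
\[
L_{\rho_j,\tau}R_j=-\chi f_j-Z^*(\chi F_j).
\]
By Lemma \ref{carleman},
\begin{equation}\label{rem}
\norm{ZR_j}+\tau^{1/2}\norm{R_j}\le C .
\end{equation}
The function $h_j=\theta/b_j+R_j$ satisfies
\[
L_{\rho_j,\tau}h_j=(1-\chi)f_j+Z^*\big((1-\chi)F_j\big).
\]
The right-hand side vanishes in $U$. For large $\tau$ it is independent of $j$, because $b_1=b_2$ outside an $O(1/\tau)$ neighbourhood of $Q$. Lemma \ref{glue} shows that $R_1=R_2$ outside this neighbourhood.

Let $\theta'$ be a second amplitude of the form \eqref{amp}. Take $\zeta,\zeta'\in C_0^\infty(U)$ with $\zeta=1$ near $\overline Q$ and $\zeta'=1$ near $\operatorname{supp}\zeta$, and set $k=\zeta'\theta'$. Testing the equation for $h_j$ with $k/b_j$ gives
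\begin{equation}\label{three}
0=B^j_\tau(\theta/b_j,k/b_j)+B^j_{-\tau}(\theta'/b_j,\zeta R_j)+B^j_\tau\big((1-\zeta)R_j,k/b_j\big).
\end{equation}
For large $\tau$ the third term is independent of $j$. By \eqref{rem}, $\zeta R_j\to0$ strongly and $Z(\zeta R_j)\to0$ weakly in $L^2$. Hence the second term tends to zero, by Lemma \ref{res}. In view of \eqref{amp}, the first term equals
\[
\int\rho_j\big\langle d(\theta/b_j),d(k/b_j)\big\rangle+\tau\int(\gamma_j-1)(\theta Xk-kX\theta).
\]
By \eqref{moll} it converges to
\[
\int\langle d\theta-\theta\,d\varphi_j,\,dk-k\,d\varphi_j\rangle=\int\langle d\theta,dk\rangle+q_{\varphi_j}(\theta k).
\]
Subtracting the two identities \eqref{three}, we find $q(\theta\theta')=0$, where $q=q_{\varphi_1}-q_{\varphi_2}$ is supported in $\overline Q$. In particular,
\begin{equation}\label{mom}
q\big((t+r)^m\eta(v)\mathcal J^{-1}\big)=0\qquad\text{for all }y,\ \eta\text{ and }m=0,1,\dots
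\end{equation}

The geodesic ray transform of $M_2$ is injective on distributions with compact support in the interior. Indeed, its normal operator is an elliptic pseudodifferential operator, and it is injective on smooth functions by Mukhometov's theorem; see \cite{PSU}. Let $q^{(m)}=\int t^mq\,dt$. If $q^{(i)}=0$ for $i<m$, then \eqref{mom} says that the ray transform of $q^{(m)}$ vanishes. By induction all the moments vanish, and so $q=0$.

Put $\Phi=\varphi_1+\varphi_2$. Then $q=-\Box\psi+\langle d\psi,d\Phi\rangle\in H^{-1}+L^1$. By mollification, $q$ can be tested against compactly supported functions in $H^1\cap L^\infty$. For $k\in C_0^\infty$ we obtain
\[
0=q(e^\Phi k)=-\int e^\Phi\langle d\psi,dk\rangle .
\]
Thus $\psi$ is a causal solution of $L_{e^\Phi}\psi=0$. Since $e^\Phi$ is admissible, $\psi=0$. \qed

\subsection{Proof of Theorem \ref{t2}}
We first determine the trace. For real $f\in C^\infty(M)$, let
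\[
\mathcal E_j(\tau)=\min\Big\{\int_M\rho_j(|\nabla v|^2+\tau^2v^2):\ v-f\in H^1_0(M)\Big\}.
\]
Let $u_j$ solve \eqref{wave} for all $t>0$, with zero initial data and boundary value $(t-T/2)_+^4f$. The flux $\int_M\rho_j(f\p_t^2u_j+\nabla f\cdot\nabla u_j)$ grows at most polynomially in $t$ and is independent of $j$ for $t<T$. Its Laplace transform is $24\tau^{-5}e^{-T\tau/2}\mathcal E_j(\tau)$. Hence $\mathcal E_1(\tau)-\mathcal E_2(\tau)\to0$.

We claim that $\mathcal E_j(\tau)/\tau\to\int_{\p M}\rho_jf^2$. The upper bound follows from the trial function $fe^{-\tau\operatorname{dist}(\cdot,\p M)}$ and the trace theorem. For the lower bound, let $v$ be the minimizer, and extend the outward unit normal to a smooth field $\mathbf n$ with $|\mathbf n|\le1$. Then
\[
\frac{\mathcal E_j(\tau)}\tau\ge\int_M\rho_j\,\mathbf n\cdot\nabla(v^2)=\int_{\p M}\rho_jf^2-\int_M\dv(\rho_j\mathbf n)\,v^2 .
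\]
The last integral tends to zero, because $|v|\le\max|f|$ and $\norm v^2\le C/\tau$. The claim follows, and so $\rho_1=\rho_2$ on $\p M$.

Extend the coefficients to $M_1$, independently of $t$, so that they agree outside $M$. We may assume $\operatorname{Diam}(M_2)<T$. In \eqref{amp} take a nonzero $\phi$ with compact support in $(\operatorname{Diam}(M_2),T)$. The amplitudes then vanish near $t=0$ and $t=T$. Repeat Section 3.2 with $I=(0,T)$, with $b_j=a_j$, and with cutoffs $\chi,\zeta,\zeta'$ depending only on $x$. Since $h_j$ vanishes near $t=0$, the gluing in Lemma \ref{glue} now uses only the lateral data. We obtain $q(\phi(t+r)^2\eta\mathcal J^{-1})=0$. As $q$ is independent of $t$, its ray transform vanishes and $q=0$. It follows as above that $\dv(e^\Phi\nabla\psi)=0$ with $\psi\in H_0^1(M)$, whence $\psi=0$. \qed

\section{Exponentially growing solutions for H\"older coefficients}

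We now work under the assumptions of Theorem \ref{t3}, with $Y=\R^n$ and $I=(-1,T+1)$. We keep the notation $\varphi_j$, $\psi$, $\Phi$. Extend $\varphi_1$ to an element of $C^\infty(\R;C^\alpha(\R^n))$ with compact support in $(-\frac12,T+\frac12)\times\R^n$, extend $\psi$ by zero, and put $\varphi_2=\varphi_1-\psi$. We take $r=\omega\cdot x$, where $\omega=\omega(\vartheta)$ runs over the unit circle of a coordinate plane and $\vartheta$ is the angle. Fix $\beta_1$ and $\delta$ with
\begin{equation}\label{par}
2-\alpha<\beta_1<2\alpha,\qquad 0<\delta<\min(\alpha-\tfrac12,\ 2\alpha-\beta_1).
\end{equation}
This is possible because $\alpha>2/3$, and it implies $\delta<3\alpha-2$.

\subsection{Notation and the conjugated operator}
Let $S_\lambda=\chi_0(D_x/\lambda)$, where $\chi_0$ is smooth, real and even, equal to one for $|\xi|\le1$ and to zero for $|\xi|\ge2$. Let $\mu$ be a large power of two and let $\tau=\mu^2$. For dyadic $\nu\in[\mu,\tau]$ define
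\[
\Pi_\mu=S_\mu,\qquad \Pi_\nu=S_\nu-S_{\nu/2}\quad(\mu<\nu<\tau),\qquad \Pi_\tau=1-S_{\tau/2}.
\]
These $O(\log\tau)$ operators sum to the identity. With $\Lambda=(1-\tau^{-2}\Delta)^{1/2}$, set
\[
\norm u_p=\sum_{i\le l}\norm{\p_t^iu}_{L^p(I\times\R^n)},\qquad \norm u_{p,\pm}=\norm{\Lambda^{\pm1}u}_p .
\]
We suppress the integer $l$. Each estimate in Lemmas \ref{green} and \ref{vertex} holds for every $l$, with $l+2$ in place of $l$ on the right. We compose only a fixed number of these estimates, so this loss is harmless. Implicit constants may depend on $l$, but not on $\tau$, $\vartheta$ or the frequencies.

We write $\psi\in\B^\beta_\ell$ if $\norm{(1-S_\lambda)\psi}_\ell\lesssim\lambda^{-\beta}$ for all $\lambda\ge1$ and every $l$. Note that $\varphi_j,\psi\in\B^\alpha_\ell$ for $2\le\ell\le\infty$.

For $\varphi=\varphi_j$, put
\[
\varphi^\flat=S_\tau\varphi,\qquad \varphi^\sharp=\varphi-\varphi^\flat,\qquad \gamma=e^{2\varphi^\sharp},\qquad c=\gamma-1 .
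\]
The identity $bL_\rho(bu)=L_{\rho b^2}u+(bL_\rho b)u$, with $b=e^{-\varphi^\flat}$, gives
\begin{equation}\label{conj}
e^{-\varphi^\flat}L_{\rho,\tau}\,e^{-\varphi^\flat}=P+V,\qquad P=2\tau(\p_t-\omega\cdot\nabla)-\Delta,
\end{equation}
where
\begin{align}
Vu&=\p_t(\gamma\p_tu)-\dv(c\nabla u)-\tau\big(cXu+X(cu)\big)+\Gamma u,\label{V}\\
\Gamma&=\Delta\varphi^\flat+\dv(c\nabla\varphi^\flat)-\p_t(\gamma\p_t\varphi^\flat)+\gamma\langle d\varphi^\flat,d\varphi^\flat\rangle.\notag
\end{align}
Let $D=V_1-V_2$. Let $G$ be the forward inverse of $P$, acting on functions that vanish for $t\le-\frac12$. It commutes with $\p_t$ and with Fourier multipliers in $x$.

\subsection{Frequency localized estimates}

\begin{lem}\label{green}
For $1<p<\infty$,
\[
\norm{G\Pi_\nu f}_{p,+}+\frac\nu\tau\norm{(\p_\vartheta G)\Pi_\nu f}_{p,+}\lesssim\nu^{-2}\norm{\Pi_\nu f}_{p,-}.
\]
\end{lem}

\begin{proof}
In the variables $t/(2\tau)$ and $x+t\omega$, $P$ is the heat operator on a time interval of length $O(1/\tau)$. Duhamel's formula gives $\tau\norm{Gf}_p\lesssim\norm f_p$, and maximal $L^p$ regularity for the heat equation \cite[Chapter IV]{LSU} gives $\norm{\Delta Gf}_p\lesssim\norm f_p$. Thus $(\tau-\Delta)G$ is uniformly bounded. By Mikhlin's theorem, so are $\nu^2\Lambda^2(\tau-\Delta)^{-1}$ and $\nu\nabla(\tau-\Delta)^{-1}$ on functions with spectrum in the support of $\Pi_\nu$. Both bounds follow, since the resolvent identity yields $\p_\vartheta G=2\tau\,G(\omega'\cdot\nabla)G$.
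\end{proof}

\begin{lem}\label{vertex}
Let $\psi\in\B^\beta_\ell$ with $\alpha\le\beta\le\beta_1$ and $2\le\ell\le\infty$. Let $p,p_1\in(1,\infty)$ satisfy $1/p_1=1/p+1/\ell$. If $u$ has spatial spectrum in the support of $\Pi_{\nu'}$, then
\begin{equation}\label{v1}
\norm{\Pi_\nu Du}_{p_1,-}\lesssim\max(\nu,\nu')^{2-\beta}\norm u_{p,+}.
\end{equation}
If $\ell<\infty$, then also
\begin{equation}\label{v2}
\norm{\Pi_\nu D1}_{\ell,-}\lesssim\nu^{2-\beta},\qquad \norm{S_\mu(D1-\Delta\psi)}_\ell\lesssim\mu^{2-\beta-\delta}.
\end{equation}
The same bounds hold for $\p_\vartheta D$, with the term $\Delta\psi$ omitted.
\end{lem}

\begin{proof}
Let $[\,\cdot\,]$ denote the difference between the values of a quantity for $j=1$ and $j=2$. Put $K=(1+\tau^{1-\beta})\log\tau$. By \eqref{par},
\begin{equation}\label{K}
\tau^{1-\alpha}K=(\mu^{2-2\alpha}+\mu^{4-2\alpha-2\beta})\log\tau\lesssim\mu^{2-\beta-\delta}.
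\end{equation}
Dyadic summation gives
\[
\norm{\varphi_j^\sharp}_\infty\lesssim\tau^{-\alpha},\quad \norm{\nabla\varphi_j^\flat}_\infty\lesssim\tau^{1-\alpha},\quad \norm{\psi^\sharp}_\ell\lesssim\tau^{-\beta},\quad \norm{\nabla\psi^\flat}_\ell\lesssim K,\quad \norm{S_\lambda\Delta\psi}_\ell\lesssim\lambda^{2-\beta}.
\]
Consequently
\begin{equation}\label{coef}
\begin{gathered}
\norm{[c]}_\ell\lesssim\tau^{-\beta},\qquad \tau\norm{[c]-2\psi^\sharp}_\ell+\norm{[c\nabla\varphi^\flat]}_\ell\lesssim\tau^{-\alpha}K,\\
\norm{[\gamma\p_t\varphi^\flat]}_\ell+\norm{[\gamma\langle d\varphi^\flat,d\varphi^\flat\rangle]}_\ell\lesssim\tau^{1-\alpha}K .
\end{gathered}
\end{equation}

Write $(\dv F)u=\dv(Fu)-F\cdot\nabla u$ for $F=[c\nabla\varphi^\flat]$. By \eqref{V}, $Du$ is then a finite sum of terms $\nabla^i(f\,\nabla^{i'}\p_t^ku)$ with $i,i'\in\{0,1\}$ and $k\le2$. We claim that each coefficient satisfies
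\begin{equation}\label{f}
\norm f_\ell\lesssim\tau^{2-\beta-i-i'},\qquad \norm{S_\lambda f}_\ell\lesssim\lambda^{2-\beta-i-i'}\quad(\mu\le\lambda\le\tau/2).
\end{equation}
For $i+i'=2$ the coefficient is $-[c]$, and \eqref{f} is clear. For $i+i'=1$ the coefficients are, up to sign, $\tau[c]\omega$ and $[c\nabla\varphi^\flat]$. Since $S_\lambda\psi^\sharp=0$, both satisfy $\norm{S_\lambda f}_\ell\lesssim\tau^{-\alpha}K$. By \eqref{K}, $\tau^{-\alpha}K\lesssim\lambda^{1-\beta}$ for $\mu\le\lambda\le\tau$, and \eqref{f} follows. For $i+i'=0$, one coefficient is $\Delta\psi^\flat$ and the others have norm $O(\tau^{1-\alpha}K)$. This proves the claim.

If $\max(\nu,\nu')\le\tau/8$, then $f$ can be replaced by $S_\lambda f$ with $\lambda=4\max(\nu,\nu')$. In this case \eqref{v1} follows from \eqref{f} and the inequalities of Bernstein and H\"older. Otherwise $\max(\nu,\nu')\sim\tau$, and we use the first bound in \eqref{f} together with the boundedness of $\tau^{-1}\nabla\Lambda^{-1}$. The first estimate in \eqref{v2} is proved in the same way.

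Finally, the terms of $S_\mu D1$ other than $S_\mu\Delta\psi$ have norm $O(\mu\tau^{-\alpha}K+\tau^{1-\alpha}K)$. With \eqref{K}, this gives the second estimate in \eqref{v2}. Differentiation in $\vartheta$ leaves only the terms with coefficient $\tau[c]\omega'$, which obey the same bounds.
\end{proof}

For $\varphi=0$ the operator \eqref{V} is $\p_t^2$. Applying the lemma to the pair $(\varphi_j,0)$, we see that \eqref{v1} holds for $V_j$ with $\beta=\alpha$ and $p_1=p$. Likewise, $\norm{\Pi_\nu V_j1}_{p,-}\lesssim\nu^{2-\alpha}$ for $2\le p<\infty$. The same is true of $\p_\vartheta V_j$.

\subsection{Construction of the solutions}
For $m\ge1$, consider
\begin{equation}\label{chain}
A=\Pi_{\nu_0}V^{(0)}\,G\Pi_{\nu_1}V^{(1)}\cdots G\Pi_{\nu_m}V^{(m)}1,\qquad \nu_*=\min(\nu_1,\dots,\nu_m).
\end{equation}

\begin{lem}\label{chains}
{\rm(i)} If every $V^{(i)}$ is $V_1$ or $V_2$, then $\norm A_{2,-}\lesssim\tau^3\mu^{-(3\alpha-2)(m-1)}$.

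{\rm(ii)} Let $\psi\in\B_2^\beta\cap\B^\beta_\ell$, with $\alpha\le\beta\le\beta_1$ and $2<\ell<\infty$. If $\nu_0=\mu$, one of the $V^{(i)}$ is $D$, and the others are $V_1$ or $V_2$, then
\[
\norm A_2+\frac{\nu_*}\tau\norm{\p_\vartheta A}_2\lesssim\nu_*^{2-\alpha-\beta}.
\]
\end{lem}

\begin{proof}
Put $\nu_{m+1}=\mu$, and suppose first that $\nu_0=\mu$. In case (i), Lemmas \ref{green} and \ref{vertex} bound $A$ by
\[
\prod_{i=0}^m\max(\nu_i,\nu_{i+1})^{2-\alpha}\prod_{i=1}^m\nu_i^{-2}
\le\mu^{-(2-\alpha)(m-1)}\prod_{i=1}^m\nu_i^{2-2\alpha}
\le\nu_*^{2-2\alpha}\mu^{-(3\alpha-2)(m-1)}.
\]
Here we used $\max(\nu,\nu')\le\nu\nu'/\mu$ and $\nu_i\le\mu^2$. A general $\nu_0$ costs at most a factor $\tau^2$, which proves (i).

For (ii), let $1/p+1/\ell=1/2$. We estimate the factors to the right of $D$ in $L^p$ and those to its left in $L^2$. If $D$ acts directly on $1$, we use \eqref{v2} with exponent two. The factor $D$ is adjacent to at least one of $\nu_1,\dots,\nu_m$, so the product above improves by $\nu_*^{\alpha-\beta}$. A derivative in $\vartheta$ costs at most $\tau/\nu_*$, on whichever factor it falls.
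\end{proof}

Let $\hat{\ }$ denote the Fourier transform in $x$. Fix $\chi\in C^\infty(\R)$ with $\chi(t)=1$ for $t\le T+\frac12$ and $\chi(t)=0$ for $t\ge T+\frac34$.

\begin{prop}\label{ident}
There is an integer $N$, depending only on $\alpha$, such that
\begin{equation}\label{H}
H=D1+\sum_{m=1}^{N-1}(-1)^m\sum_{i=0}^m(V_2G)^iD\,(GV_1)^{m-i}1
\end{equation}
satisfies, uniformly in $\vartheta$,
\begin{equation}\label{data}
\Big\lVert\int_I\chi(t)\,e^{t|\xi|^2/(2\tau)-it\omega\cdot\xi}\,\hat H(t,\xi)\,dt\Big\rVert_{L^2(|\xi|\le\mu)}\lesssim\tau^{-2}.
\end{equation}
\end{prop}

\begin{proof}
Since $L_{\rho_j,\tau}1=Z^*(\tau(\rho_j-1)\omega)$, Lemma \ref{carleman} provides $h_j$ such that $L_{\rho_j,\tau}h_j=0$ and $h_j-1$ is causal. By Lemma \ref{glue}, $h_1=h_2$ for $t>T$.

Let $w_j=\sum_{m=0}^N(-GV_j)^m1$, so that $(P+V_j)w_j=V_j(-GV_j)^N1$. This is a sum of $O(\log^{N+1}\tau)$ terms of the form \eqref{chain}. By Lemma \ref{chains}(i), we can fix $N$ so that $\norm{(P+V_j)w_j}_{2,-}\lesssim\tau^{-3}$.

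The function $R_j=h_j-e^{-\varphi_j^\flat}w_j$ is causal, and \eqref{conj} gives
\[
L_{\rho_j,\tau}R_j=-e^{\varphi_j^\flat}(P+V_j)w_j .
\]
Use $1=(1-\tau^{-2}\Delta)\Lambda^{-2}$, the bound $|\nabla\varphi_j^\flat|\lesssim\tau$, and $\dv F=\omega\cdot F_t-Z^*F$. These allow us to write the right-hand side as $f+Z^*F$, with $f,F,F_t$ of size $O(\tau^{-3})$ in $L^2$. Cutting off $f$ and $F$ after $t=T+\frac34$ does not change $R_j$ before that time. Lemma \ref{carleman} thus gives $R_j=O(\tau^{-3})$ in $L^2(\{t<T+\frac34\})$. Since $\varphi_j^\flat=0$ for $t\ge T+\frac12$, it follows that
\[
\norm{\chi'(w_1-w_2)}_{L^2}\lesssim\tau^{-3}.
\]

By telescoping, $H=-P(w_1-w_2)$. Let $\Theta$ be the exponential in \eqref{data}, which is bounded for $|\xi|\le\mu$. We have $\Theta\,\widehat{Pu}=2\tau\,\p_t(\Theta\hat u)$. The integral in \eqref{data} therefore equals $2\tau\int\chi'\Theta(\hat w_1-\hat w_2)\,dt$, and the estimate follows.
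\end{proof}

\section{Proof of Theorem \ref{t3}}

\subsection{Gain of regularity}
Fix $\ell>2$ so close to $2$ that
\begin{equation}\label{ell}
\tfrac2\ell\big(\beta+\tfrac\delta3\big)\ge\beta+\tfrac\delta4\qquad\text{for }0\le\beta\le2 .
\end{equation}

\begin{prop}\label{gain}
If $\psi\in\B_2^\beta\cap\B_\ell^\beta$ with $\alpha\le\beta\le\beta_1$, then $\psi\in\B_2^{\beta+\delta/4}\cap\B_\ell^{\beta+\delta/4}$.
\end{prop}

\begin{proof}
Write $S_\mu H=S_\mu\Delta\psi+\mathcal R$. By \eqref{H}, $\mathcal R$ is the sum of $S_\mu(D1-\Delta\psi)$ and $O(\log^N\tau)$ terms $\pm A$ covered by Lemma \ref{chains}(ii). On the circle we have
\[
\sup_\vartheta|F|^2\lesssim\int\big(|F|^2+|F|\,|\p_\vartheta F|\big)\,d\vartheta .
\]
Apply this to $\hat A$ at each $(t,\xi)$ and integrate. The result is
\[
\Big\lVert\sup_\vartheta|\hat A|\Big\rVert_{L^2(I\times\R^n)}\lesssim\nu_*^{2-\alpha-\beta}\Big(\frac\tau{\nu_*}\Big)^{1/2}\le\mu^{2-\beta}\max\big(\mu^{1/2-\alpha},\mu^{2-2\alpha-\beta}\big),
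\]
where the maximum comes from the endpoints $\nu_*=\mu$ and $\nu_*=\tau$. By \eqref{par}, both exponents inside the maximum are less than $-\delta$, so the logarithms are absorbed. The remaining term of $\mathcal R$ is estimated in the same way, using \eqref{v2}. Thus
\begin{equation}\label{sup}
\mathcal R^*(\xi):=\int_I\sup_\vartheta|\hat{\mathcal R}(t,\xi)|\,dt\qquad\text{satisfies}\qquad\norm{\mathcal R^*}_{L^2}\lesssim\mu^{2-\beta-\delta}.
\end{equation}

On the annulus $\mathcal A_\mu=\{\mu/2\le|\xi|\le\mu\}$ define
\[
\Psi(\sigma,\xi)=\int e^{-it\sigma}e^{t|\xi|^2/(2\tau)}\hat\psi(t,\xi)\,dt,\qquad\sigma\in\R .
\]
If $\mathcal N(\xi,\vartheta)$ denotes the integral in \eqref{data}, then
\begin{equation}\label{point}
\mu^2\,|\Psi(\omega(\vartheta)\cdot\xi,\xi)|\lesssim\mathcal R^*(\xi)+|\mathcal N(\xi,\vartheta)| .
\end{equation}
Consider those $\xi\in\mathcal A_\mu$ whose projection onto the plane of $\omega$ has length at least $|\xi|/\sqrt n$. For large $\mu$, the variable $\sigma=\omega(\vartheta)\cdot\xi$ covers $[-\mu^\delta,\mu^\delta]$ monotonically on some arc, and $|d\sigma/d\vartheta|\le\mu$. Square \eqref{point} and integrate over these $\sigma$ and $\xi$. As the coordinate plane varies, such $\xi$ exhaust $\mathcal A_\mu$. By \eqref{sup} and \eqref{data},
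\[
\int_{|\sigma|\le\mu^\delta}\int_{\mathcal A_\mu}|\Psi|^2\,d\xi\,d\sigma\lesssim\mu^{-4}\big(\mu^\delta\mu^{4-2\beta-2\delta}+\mu\tau^{-4}\big)\lesssim\mu^{-2\beta-\delta}.
\]
The integral over $|\sigma|>\mu^\delta$ decays faster than any power of $\mu$, because all time derivatives of $\psi$ lie in $L^2$. The factor $e^{t|\xi|^2/(2\tau)}$ is comparable to one. Plancherel's theorem and summation over dyadic $\mu$ now give
\[
\norm{(1-S_\lambda)\psi}_{L^2}\lesssim\lambda^{-\beta-\delta/2}.
\]
Interpolating with the $L^2$ bounds for high time derivatives, we get $\psi\in\B_2^{\beta+\delta/3}$. Interpolating this with the $L^\infty$ bounds and using \eqref{ell}, we get $\psi\in\B_\ell^{\beta+\delta/4}$.
\end{proof}

\subsection{End of the proof}
Starting from $\beta=\alpha$ and applying Proposition \ref{gain} finitely many times, we obtain $\psi\in\B_2^{\beta_1}\cap\B_\ell^{\beta_1}$. In particular $\psi\in H^1$. Set
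\[
q_\tau=-\Box\psi^\flat+\langle d\psi^\flat,d\Phi^\flat\rangle .
\]
In the notation of Lemma \ref{vertex},
\[
D1-q_\tau=-\tau X[c]+\dv[c\nabla\varphi^\flat]-\p_t[c\,\p_t\varphi^\flat]+[c\langle d\varphi^\flat,d\varphi^\flat\rangle].
\]
As $\beta_1>1$, we now have $K\lesssim\log\tau$, and the bounds in the proof of that lemma give
\[
\norm{S_\mu(D1-q_\tau)}_{L^2}\lesssim(\tau^{1/2-\alpha}+\tau^{1-2\alpha})\log\tau .
\]
Since $\alpha+\beta_1>2$, Lemma \ref{chains}(ii) gives $\norm{S_\mu(H-D1)}_{L^2}\lesssim\mu^{2-\alpha-\beta_1}\log^N\tau$. Hence
\begin{equation}\label{lim}
\norm{S_\mu(H-q_\tau)}_{L^2}\to0 .
\end{equation}

Next we show that $q_\tau$ converges. Choose $\alpha'\in(\frac12,\alpha)$ and $\beta'$ with $2-\alpha'<\beta'<\beta_1$. Then $\psi^\flat\to\psi$ in $L^2(I;H^{\beta'})$, and $\nabla\Phi^\flat\to\nabla\Phi$ in $L^\infty(I;B^{\alpha'-1}_{\infty,\infty})$. Because $(\beta'-1)+(\alpha'-1)>0$, Bony's decomposition \cite[Section 2.8]{BCD} shows that multiplication is continuous as a map
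\[
H^{\beta'-1}\times B^{\alpha'-1}_{\infty,\infty}\longrightarrow B^{\alpha'-1}_{2,\infty}\subset H^{-\alpha'} .
\]
Also $H^{\beta'-2}\subset H^{-\alpha'}$, and the terms of $q_\tau$ with time derivatives converge in $L^2$. Thus $q_\tau$ converges in $L^2(I;H^{-\alpha'})$ to $q=-\Box\psi+\langle d\psi,d\Phi\rangle$. This distribution is supported in $\operatorname{supp}\psi$.

Let $\tau\to\infty$ in \eqref{data}, with $\xi$ in a fixed ball, and use \eqref{lim}. We find that the space-time Fourier transform of $q$ vanishes at $(\omega(\vartheta)\cdot\xi,\xi)$ for all $\vartheta$ and $\xi$. These points contain a nonempty open subset of $\R^{1+n}$, and the transform is entire. Hence $q=0$.

Finally, let $k\in C_0^\infty(I\times\R^n)$. The functions $e^{\Phi^\flat}k$ have fixed support and are bounded in $L^\infty(I;C^\alpha)$, hence in $L^2(I;H^{\alpha'})$. Therefore
\[
\int e^\Phi\langle d\psi,dk\rangle=\lim_{\tau\to\infty}\int e^{\Phi^\flat}\langle d\psi^\flat,dk\rangle=-\lim_{\tau\to\infty}\int q_\tau\,e^{\Phi^\flat}k=0 .
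\]
So $\psi$ is a causal solution of $L_{e^\Phi}\psi=0$. It follows that $\psi=0$, that is, $\rho_1=\rho_2$. \qed

\end{document}
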